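\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\pair}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A SHORT PROOF THAT STRONGLY EXCHANGE RINGS ARE SEMIREGULAR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ring $R$ is right strongly exchange if its compatible descending chains of right coprime pairs have minimal lower bounds. Cort\'es-Izurdiaga and Guil Asensio proved that such a ring is semiregular. We give a short, self-contained proof. For $a\in R$, Zorn's lemma provides a right ideal $fR$ that is minimal subject to $f=f^2$ and $1-f\in aR$, and a direct computation shows that $fa$ lies in the Jacobson radical.
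\end{abstract}

\maketitle

\section{Introduction and notation}

Exchange rings arose in Warfield's work \cite{Warfield} on the exchange property of Crawley and J\'onsson \cite{CJ}. By results of Goodearl \cite{GW} and Nicholson \cite{Nicholson77}, they are the rings $R$ in which each element $a$ admits an idempotent $e\in aR$ with $1-e\in(1-a)R$. Among them are the \emph{semiregular} rings \cite{Nicholson76}, those for which $R/J(R)$ is von Neumann regular and idempotents lift modulo the Jacobson radical $J(R)$.

Guil Asensio and Herzog \cite{GH} used descending chains of right coprime pairs to prove that left cotorsion rings are semiregular. Cort\'es-Izurdiaga and Guil Asensio \cite{CG} took the chain property behind that result as the definition of a \emph{right strongly exchange ring}, and showed that local, left cotorsion and left continuous rings all have it. Their main theorem \cite[Theorem 4.3]{CG} states that every right strongly exchange ring is semiregular. Their proof, the only one we know of, builds a strictly descending family of pairs $\pair{a,b_\alpha}$ by transfinite recursion. Since such a family is not automatically compatible, successor ordinals and two kinds of limit ordinals are handled separately. The proof also needs two auxiliary lemmas on radicals, and it quotes the theory of exchange rings to lift idempotents.

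The proof given here minimizes only over the direct summands $fR$ with $f=f^2$ and $1-f\in aR$. Chains of these are always compatible, so Zorn's lemma applies at once and there are no cases to distinguish. Testing minimality against the single element $(1-fat)f$ then shows that $1-fat$ is right invertible for each $t\in R$. This replaces both lemmas on radicals and gives $fa\in J(R)$ directly.

Several ingredients have earlier sources. The idea of fixing the first entry of the pair, and the compatibility of chains of idempotents, come from \cite{CG}; see Proposition 3.2(2) there. The radical computation is an elementwise form of the classical fact that a submodule meets each of its supplements in a superfluous submodule, and the link between supplements and semiregularity is well known \cite[\S\S 41--42]{Wisbauer}. Extremal idempotents were studied by Nicholson \cite{Nicholson75}, and the identity that lifts idempotents is also his \cite{Nicholson77}. None of these results is assumed below.

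Section 2 recalls coprime pairs and describes the minimal ones. Section 3 contains the proof of the theorem (Theorem \ref{t:Main}), followed by an example showing that the hypothesis is needed for arbitrarily long chains.

Throughout, $R$ is an associative ring with identity. We use that $x\in J(R)$ if and only if $1-xt$ is right invertible for all $t\in R$. Every totally ordered set has a cofinal well ordered subset, so in Zorn's lemma it suffices to consider chains indexed by ordinals. All references to the contents of \cite{CG} are to its arXiv version.

\section{Coprime pairs. Minimal elements}

The following notions are taken from \cite{GH,CG}.

\begin{definition}
Elements $a,b\in R$ form a right coprime pair $\pair{a,b}$ if $aR+bR=R$. We write $\pair{a,b}\leq\pair{a',b'}$ if $aR\subseteq a'R$ and $bR\subseteq b'R$, and we identify two pairs when both inclusions are equalities. A right coprime pair is minimal if no right coprime pair lies strictly below it.
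\end{definition}

We need one fact about this order. It is due to Guil Asensio and Herzog (see \cite[Proposition 3]{GH} and \cite[Proposition 2.4]{CG}), and we include a direct proof.

\begin{proposition}\label{p:Minimal}
Every minimal right coprime pair equals $\pair{e,1-e}$ for some idempotent $e$.
\end{proposition}

\begin{proof}
Let $\pair{a,b}$ be minimal and write $1=e+y$ with $e\in aR$ and $y\in bR$. Since $1=e^2+y(1+e)$, the pair $\pair{e^2,y}$ is right coprime, and it lies below $\pair{a,b}$. Hence $e^2R=aR$, and $e=e^2r$ for some $r\in R$.

Put $z=1-er$. Then $ez=0$, so $z=(e+y)z=yz\in bR$. Thus $\pair{er,z}$ is also a right coprime pair below $\pair{a,b}$, and $zR=bR$. It follows that $ey\in ezR=0$, that is, $e=e^2$. Finally, $\pair{e,1-e}\leq\pair{a,b}$, and equality holds by minimality.
\end{proof}

\section{Strongly exchange rings. Semiregularity}

We first recall \cite[Definitions 3.1 and 3.3]{CG}.

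\begin{definition}
A descending chain of right coprime pairs, indexed by an ordinal $\kappa$, is compatible if it can be written as $\{\pair{a_\alpha,b_\alpha}\mid\alpha<\kappa\}$ in such a way that, for suitable $r_{\alpha\beta},s_{\alpha\beta}\in R$,
\begin{enumerate}
\item $a_\beta=a_\alpha r_{\alpha\beta}$ and $b_\beta=b_\alpha s_{\alpha\beta}$ whenever $\alpha<\beta<\kappa$;
\item $r_{\alpha\beta}=r_{\alpha\gamma}r_{\gamma\beta}$ and $s_{\alpha\beta}=s_{\alpha\gamma}s_{\gamma\beta}$ whenever $\alpha<\gamma<\beta<\kappa$.
\end{enumerate}
The ring $R$ is right strongly exchange if each such chain has a minimal lower bound, meaning a lower bound which is a minimal right coprime pair.
\end{definition}

In particular, a single right coprime pair is a compatible chain.

\begin{theorem}\label{t:Main}
If $R$ is right strongly exchange, then $R$ is semiregular.
\end{theorem}

\begin{proof}
Fix $a\in R$ and order the set
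\[
\mathcal P=\{fR\mid f=f^2,\ 1-f\in aR\}
\]
by inclusion. It is non-empty, since $R\in\mathcal P$. By Proposition \ref{p:Minimal}, minimal lower bounds have the form $\pair{1-f,f}$ with $f$ idempotent, so the hypothesis gives:
\begin{itemize}
\item[$(*)$] if $\{\pair{a,b_\alpha}\mid\alpha<\kappa\}$ is a compatible descending chain of right coprime pairs, then $\bigcap_{\alpha<\kappa}b_\alpha R$ contains a member of $\mathcal P$.
\end{itemize}

Let $\{f_\alpha R\mid\alpha<\kappa\}$ be a descending chain in $\mathcal P$, where $f_\alpha=f_\alpha^2$ and $1-f_\alpha\in aR$. The pairs $\pair{a,f_\alpha}$ are right coprime. As $f_\alpha f_\beta=f_\beta$ for $\alpha<\beta$, the scalars $r_{\alpha\beta}=1$ and $s_{\alpha\beta}=f_\beta$ make them a compatible chain. By $(*)$, the given chain has a lower bound in $\mathcal P$. Zorn's lemma therefore yields a minimal member $fR$ of $\mathcal P$, with $f=f^2$ and $1-f=ar$ for some $r\in R$.

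We claim that $fa=a-ara$ belongs to $J(R)$. Take $t\in R$ and put $u=1-fat$. Since $fa\in fR\cap aR$, we have
\[
uf=f-fatf\in fR\qquad\text{and}\qquad 1-uf=(1-f)+fatf\in aR.
\]
So $\pair{a,uf}$ is a right coprime pair, and by $(*)$ the right ideal $ufR\subseteq fR$ contains a member of $\mathcal P$. Minimality forces $fR=ufR\subseteq uR$, whence $1=u+fat\in uR$. As $t$ was arbitrary, the claim follows. Thus $R/J(R)$ is von Neumann regular.

Finally, suppose that $a-a^2\in J(R)$. Applying $(*)$ to the pair $\pair{a,1-a}$ gives an idempotent $e\in aR$ with $1-e\in(1-a)R$. Then
\[
e-a=(1-a)e-a(1-e)\in(a-a^2)R\subseteq J(R),
\]
so $e$ lifts $a+J(R)$.
\end{proof}

This completes the proof of the theorem. We end by showing that the hypothesis cannot be restricted to countable chains, or to chains of any bounded length. The construction combines Nicholson's ring of eventually constant sequences \cite{Nicholson77} with the idea of \cite[Example 3.5]{CG}.

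\begin{example}
For each infinite regular cardinal $\kappa$, there is a commutative ring $S$ which is not semiregular, but in which every descending chain of right coprime pairs of length less than $\kappa$ has a minimal lower bound.
\end{example}

\begin{proof}
Let $S$ be the ring of maps $\kappa\to\mathbb Q$ that are eventually constant, with eventual value in the local ring $\mathbb Z_{(2)}$. The evaluations $S\to\mathbb Q$ are surjective and their kernels intersect in zero, so $J(S)=0$. The eventual value maps $S$ onto $\mathbb Z_{(2)}$, which is not von Neumann regular. Hence $S$ is not semiregular.

Consider a descending chain $\{\pair{a_\alpha,b_\alpha}\mid\alpha<\lambda\}$ with $\lambda<\kappa$. By the regularity of $\kappa$, there is $\delta<\kappa$ such that all $a_\alpha$ and $b_\alpha$ lie in the subring $T\cong\mathbb Q^\delta\times\mathbb Z_{(2)}$ of maps constant from $\delta$ on. Since $T$ is a ring retract of $S$, they form a descending chain of right coprime pairs in $T$.

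In each local factor of $T$, either all the $a_\alpha$ or all the $b_\alpha$ are units. Indeed, if $a_\alpha$ and $b_\beta$ were non-units there, both entries of the pair with index $\max\{\alpha,\beta\}$ would lie in the maximal ideal. Let $e\in T$ be $1$ in the factors where all the $a_\alpha$ are units, and $0$ in the others. Then $\pair{e,1-e}$ is a lower bound of the chain. It is minimal: if $\pair{c,d}\leq\pair{e,1-e}$, multiplying $cS+dS=S$ by $e$ and by $1-e$ gives $cS=eS$ and $dS=(1-e)S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CG} M. Cort\'es-Izurdiaga and P. A. Guil Asensio, \emph{Strongly exchange rings}, arXiv:2201.06284. Published as \emph{Strong exchange rings}, Publ. Mat. \textbf{67} (2023), 541--567.

\bibitem{CJ} P. Crawley and B. J\'onsson, \emph{Refinements for infinite direct decompositions of algebraic systems}, Pacific J. Math. \textbf{14} (1964), 797--855.

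\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{Algebras over zero-dimensional rings}, Math. Ann. \textbf{223} (1976), 157--168.

\bibitem{GH} P. A. Guil Asensio and I. Herzog, \emph{Left cotorsion rings}, Bull. London Math. Soc. \textbf{36} (2004), 303--309.

\bibitem{Nicholson75} W. K. Nicholson, \emph{$I$-rings}, Trans. Amer. Math. Soc. \textbf{207} (1975), 361--373.

\bibitem{Nicholson76} W. K. Nicholson, \emph{Semiregular modules and rings}, Canad. J. Math. \textbf{28} (1976), 1105--1120.

\bibitem{Nicholson77} W. K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{Warfield} R. B. Warfield, Jr., \emph{Exchange rings and decompositions of modules}, Math. Ann. \textbf{199} (1972), 31--36.

\bibitem{Wisbauer} R. Wisbauer, \emph{Foundations of Module and Ring Theory}, Gordon and Breach, 1991.

\end{thebibliography}

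\end{document}
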